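# A short proof of the identification of the Poisson boundary of Baumslag–Solitar groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuno and Sava-Huss identified the Poisson–Furstenberg boundary of random walks with finite first moment on non-amenable Baumslag–Solitar groups, under extra moment assumptions when the drift is zero. We give a short, self-contained proof in which one count handles all drifts. The only limit theorems used are the law of large numbers, Birkhoff's ergodic theorem and the convergence of bounded martingales. The proof needs neither the extra moment assumptions nor finite entropy.

## 1. Introduction

Let $G=\mathrm{BS}(p,q)=\langle a,b\mid ab^p=b^qa\rangle$ with $|p|,|q|\ge2$. Let $\mu$ be a probability measure whose support generates $G$ as a semigroup. Let $X_1,X_2,\dots$ be independent with law $\mu$, and put $Z_0=1$ and $Z_n=X_1\cdots X_n$. We use two actions of $G$.

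* **The tree.** The Bass–Serre tree $T$ has vertices $g\langle b\rangle$ and edges $\{g\langle b\rangle,ga\langle b\rangle\}$. We write $o=\langle b\rangle$ for its root, $d$ for its metric and $\partial T$ for its space of ends. By Britton's lemma, $o$ has $D=|p|+|q|$ distinct neighbours, namely $b^jao$ ($j$ mod $q$) and $b^ja^{-1}o$ ($j$ mod $p$). In particular, $b$ fixes $o$ and moves every neighbour of $o$.
* **The line.** The rules $a\cdot x=(q/p)x$ and $b\cdot x=x+1$ define an affine action on $\mathbb R$, written $g\cdot x=A_gx+B_g$. Here $A_g=(q/p)^{\lambda(g)}$, where $\lambda(g)$ is the exponent sum of $a$ in $g$.

### Previous results

Kaimanovich [4] identified the Poisson boundary of the solvable group $\mathrm{BS}(1,2)$. Brofferio [1] did so for groups of rational affine maps. Both assume a first moment and allow zero drift. For the groups considered here the affine action is not faithful, and the best result I know is the following.

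**Theorem** (Cuno and Sava-Huss [3, Theorem 1.1]). *Let $1<p<q$, let $\mu$ have finite first moment in the word metric, and put $\delta=\mathbb E\lambda(X_1)$. The Poisson boundary is the following space, with its hitting measure and limit map:*

1. *$\partial T$, if $\delta>0$;*
2. *$\partial T\times\mathbb R$, if $\delta<0$;*
3. *$\partial T$, if $\delta=0$, $\log A_{X_1}$ has finite second moment, and $\log(1+|B_{X_1}|)$ has finite $(2+\varepsilon)$-th moment for some $\varepsilon>0$.*

The appendix of [3] sketches analogues for the other non-amenable parameters.

### The result proved here

**Theorem 1.** *Let $|p|,|q|\ge2$, and assume that*

$$\log|A_{X_1}|,\qquad \log(1+|B_{X_1}|),\qquad \log(1+d(o,X_1o))\qquad\text{are integrable.}\tag{M}$$

*Put $\chi=\mathbb E\log|A_{X_1}|$. Then $Z_no$ converges almost surely to an end $\xi\in\partial T$, and the following hold.*

1. *If $\chi\ge0$, the Poisson boundary is $\partial T$ with the law of $\xi$, and the boundary map is $\xi$.*
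2. *If $\chi<0$, then almost surely $A_{Z_n}\to0$ and $B_{Z_n}$ converges to some $r\in\mathbb R$. The Poisson boundary is $\partial T\times\mathbb R$ with the law of $(\xi,r)$, and the boundary map is $(\xi,r)$.*

This contains the theorem of Cuno and Sava-Huss. Indeed, if $g$ has word length $m$ and $\kappa=\max(|q/p|,|p/q|)$, then

$$\bigl|\log|A_g|\bigr|\le m\log\kappa,\qquad |B_g|\le m\kappa^m,\qquad d(o,go)\le m.$$

So a finite first moment implies (M). For $1<p<q$, the number $\chi=\delta\log(q/p)$ has the sign of $\delta$. The boundary maps of [3] are formed from the limits of $Z_no$ and of $B_{Z_n}+iA_{Z_n}$, so they agree with ours. Theorem 1 also removes the extra assumptions in case 3 and covers the cases in the appendix of [3].

### What is simpler, and what is borrowed

The proof in [3] cites Kaimanovich's strip criterion, which rests on the entropy theory of conditional random walks. To apply it, the authors use the reflected walk, two different families of strips and gauges, and the minimality of the action on $\partial T\times\mathbb R$. Zero drift is handled with ladder times, an argument of Élie, and estimates in the hyperbolic plane. Convergence in the tree is deduced from theorems of Cartwright–Soardi and Nebbia.

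I know of no other written proof. Under a first moment, a natural alternative would be to apply the multiplicative ergodic theorem of Karlsson and Margulis [6] to $T\times\mathbb H^2$, followed by Kaimanovich's ray criterion [5]. That route needs both their theorem and the entropy theory.

We invoke none of these results. Put $r=0$ when $\chi\ge0$. The proof rests on one observation, valid for every drift:

> With high probability, $Z_no$ is close to the ray $[o,\xi)$ and $Z_n^{-1}\cdot r$ is subexponentially large. Given $\xi$ and $r$, this leaves only subexponentially many candidates for $Z_n$.

Lemmas 2 and 3 give the two estimates, and Lemma 4 shows that such a count identifies the boundary. All three are proved in full.

The lemmas draw on known ideas. The series in Lemma 2 is classical, and the principle that a non-contracting affine coordinate contributes nothing to the boundary appears in [1, 4]. Lemma 3 uses Furstenberg's martingale argument, as in [2] and [5, Theorem 2.4]. Lemma 4 is a version of the sufficiency half of Kaimanovich's criterion [5, §4.6] and uses his Radon–Nikodym cocycle. We work with the ratio of two such cocycles, which removes both the Shannon-type theorem and the finite entropy hypothesis. On free semigroups, a logarithmic moment is already known to replace finite entropy, by work of Forghani and Kaimanovich; see [7].

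## 2. Conventions

Let $\theta$ be the shift $(X_1,X_2,\dots)\mapsto(X_2,X_3,\dots)$. It is measure preserving and ergodic. Let $\mu_n$ be the law of $Z_n$. All $\sigma$-algebras are taken modulo null sets.

The Poisson boundary is a standard probability $G$-space with an equivariant map $\mathrm{bnd}$ from the space of trajectories. By definition, $\eta=\mathrm{bnd}(Z_0,Z_1,\dots)$ generates the $\sigma$-algebra of events invariant under the time shift $(Z_n)\mapsto(Z_{n+1})$. Invariance and equivariance give $\eta=X_1\cdot(\eta\circ\theta)$; see [5, §§1.3–1.4].

A **boundary variable** is a $\sigma(\eta)$-measurable random variable $\gamma$, with values in a standard Borel $G$-space, such that $\gamma=X_1\cdot(\gamma\circ\theta)$ almost surely. For example, $\eta$ is one. So is any almost sure limit $\lim_n Z_nx$, where $x$ is a point of a Polish space on which $G$ acts by homeomorphisms. A pair of boundary variables is a boundary variable. Iteration gives

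$$Z_n^{-1}\cdot\gamma=\gamma\circ\theta^n,\quad\text{a copy of $\gamma$ independent of }X_1,\dots,X_n.\tag{1}$$

By (1), the map expressing $\gamma$ as a function of $\eta$ is equivariant almost everywhere. It is an isomorphism exactly when $\sigma(\gamma)=\sigma(\eta)$. This equality is what we must prove for $\xi$ or $(\xi,r)$.

Also by (1), the law $\nu$ of a boundary variable is **stationary**: $\nu=\sum_g\mu_n(g)\,g\nu$ for all $n$. Every $g$ has $\mu_n(g)>0$ for some $n$. Hence any stationary measure satisfies $g\nu\ll\nu$ for all $g$, and so all its translates are equivalent.

## 3. The line

**Lemma 2.** *Assume (M). If $\chi<0$, then almost surely $A_{Z_n}\to0$ and $B_{Z_n}$ converges to a real boundary variable $r$. If $\chi\ge0$, put $r=0$. In both cases, for every $\varepsilon>0$,*

$$\mathbb P\bigl(|Z_n^{-1}\cdot r|\le e^{\varepsilon n}\bigr)\to1.$$

*Proof.* By the strong law of large numbers, almost surely $|A_{Z_k}|=e^{\chi k+o(k)}$ and $\log(1+|B_{X_k}|)=o(k)$. So the $k$-th term of

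$$Z_n\cdot0=B_{Z_n}=\sum_{k=1}^nA_{Z_{k-1}}B_{X_k}$$

has absolute value at most $e^{\chi k+o(k)}$.

If $\chi\ge0$, then $|B_{Z_n}|\le e^{\chi n+o(n)}$. Hence $|Z_n^{-1}\cdot0|=|B_{Z_n}/A_{Z_n}|\le e^{o(n)}$ almost surely.

If $\chi<0$, then $A_{Z_n}\to0$ and the series converges. Its sum $r=\lim Z_n\cdot0$ is a boundary variable. By (1), the law of $Z_n^{-1}\cdot r$ does not depend on $n$, which gives the estimate. ∎

## 4. The tree

**Lemma 3.** *Almost surely $Z_no$ converges to an end $\xi$, and*

$$\sup_n\ \mathbb P\bigl(d(Z_no,[o,\xi))\ge k\bigr)\to0\qquad(k\to\infty).$$

*Proof.* Deleting an edge splits the compact space $T\cup\partial T$ into two *half-trees* $H$ and $H^c$. The half-trees containing an end form a neighbourhood basis of that end.

Every half-tree $H$ is disjoint from one of its translates. Indeed, let $go$ be the vertex outside $H$ adjacent to $H$. Then $gbg^{-1}$ fixes $go$ and moves all its neighbours, so it moves $H$ off itself.

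*A stationary measure.* Since $\partial T$ is compact, it carries a stationary probability measure $\nu$: take a weak limit point of the Cesàro averages of $\mu_n*\nu_0$, for any probability measure $\nu_0$. All translates of $\nu$ are equivalent, so the preceding paragraph gives $\nu(H)<1$ for every half-tree $H$.

The measure $\nu$ has no atoms. Otherwise its atoms of maximal mass would form a finite nonempty set, which is $G$-invariant by stationarity. A finite set of ends lies in some half-tree. That half-tree would then meet all its translates, a contradiction.

For $k\ge1$, let $m_k$ be the largest $\nu$-measure of the finitely many half-trees at distance $k$ from $o$. Then $1>m_1\ge m_2\ge\cdots$. Moreover $m_k\to0$, since otherwise König's lemma would give nested half-trees shrinking to an atom. By translation,

$$g\nu(H)\le m_k\qquad\text{whenever }d(go,H)\ge k\ge1.\tag{2}$$

*Convergence.* By stationarity, $M_n(H)=(Z_n\nu)(H)$ is a bounded martingale. Almost surely it converges for each of the countably many half-trees $H$.

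Almost surely, every finite word in $\operatorname{supp}\mu$ occurs as a block of consecutive increments. So every element of $G$ has the form $Z_m^{-1}Z_n$, and the sequence $Z_no$ is unbounded. Choose a subsequence converging to an end $\xi$.

Let $H$ be a half-tree containing $\xi$. Along the subsequence $d(Z_no,H^c)\to\infty$, so $M_n(H)\to1$ by (2). The martingale converges, so this limit holds along the whole sequence. But $M_n(H)\le m_1<1$ whenever $Z_no\notin H$. Hence $Z_no\in H$ for all large $n$, which proves $Z_no\to\xi$.

Applying this to whichever of $H$ and $H^c$ contains $\xi$, we get $M_n(H)\to\mathbf 1_{\{\xi\in H\}}$ for every $H$. Taking expectations gives $\mathbb P(\xi\in H)=\nu(H)$. Since $\xi$ is a boundary variable, (1) now gives

$$\mathbb P(\xi\in H\mid Z_n)=(Z_n\nu)(H).$$

*Distance to the ray.* If $d(Z_no,[o,\xi))\ge k\ge1$, then $\xi$ lies in the half-tree at distance $k$ from $Z_no$ that contains $o$. This half-tree is determined by $Z_n$. By the last display and (2), the event has probability at most $m_k$. ∎

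## 5. Few candidates suffice

**Lemma 4.** *Let $\beta$ be a boundary variable. Suppose that for every $\varepsilon>0$ there are a constant $C$ and $\sigma(\beta)$-measurable random sets $S_n\subset G$ such that*

$$|S_n|\le Ce^{\varepsilon n}\qquad\text{and}\qquad\mathbb P(Z_n\in S_n)\to1.$$

*Then $\sigma(\beta)=\sigma(\eta)$.*

*Proof.* For a boundary variable $\gamma$ with law $\nu$, put

$$K_\gamma(g)=\frac{d(g\nu)}{d\nu}(\gamma).$$

This is almost surely positive and finite. Let $F=\{X_1=x_1,\dots,X_n=x_n\}$ be a cylinder event of positive probability, and put $g=x_1\cdots x_n$. By (1), the law of $\gamma$ given $F$ is $g\nu$. Bayes' formula therefore gives

$$\mathbb P(F\mid\gamma)=\mathbb P(F)\,K_\gamma(g).\tag{3}$$

The chain rule $\frac{d(gh\nu)}{d\nu}(y)=\frac{d(g\nu)}{d\nu}(y)\,\frac{d(h\nu)}{d\nu}(g^{-1}y)$ and (1) give $K_\gamma(Z_n)=\prod_{k=0}^{n-1}K_\gamma(X_1)\circ\theta^k$. So the ratio $L_n=K_\eta(Z_n)/K_\beta(Z_n)$ satisfies

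$$\log L_n=\sum_{k=0}^{n-1}(\log L_1)\circ\theta^k.\tag{4}$$

Since $\beta$ is $\sigma(\eta)$-measurable, (3) also gives

$$\mathbb E\bigl[\mathbf 1_F/L_n\bigm|\eta\bigr]=\mathbb P(F\mid\eta)\,\frac{K_\beta(g)}{K_\eta(g)}=\mathbb P(F\mid\beta).\tag{5}$$

We show that $L_n=1$ almost surely. Summing (5) over the cylinders of length one yields $\mathbb E[1/L_1]=1$. Now $\log t\ge1-1/t$, with equality only at $t=1$. Hence $c=\mathbb E\log L_1$ is well defined in $[0,\infty]$, and $c=0$ only if $L_1=1$ almost surely. By (4) and Birkhoff's theorem (with truncation if $c=\infty$), we have $\frac1n\log L_n\to c$ almost surely.

Put $\pi_n(g)=\mathbb P(Z_n=g\mid\beta)$. Summing (3) over the cylinders with product $g$ shows that, on the event $\{Z_n=g\}$,

$$L_n=\frac{\mathbb P(Z_n=g\mid\eta)}{\pi_n(g)}\le\frac1{\pi_n(g)}.$$

Conditioning on $\beta$, we obtain

$$\begin{aligned}\mathbb P(L_n>e^{2\varepsilon n})&\le\mathbb P(Z_n\notin S_n)+\mathbb E\sum_{g\in S_n}\pi_n(g)\,\mathbf 1_{\{\pi_n(g)<e^{-2\varepsilon n}\}}\\&\le\mathbb P(Z_n\notin S_n)+Ce^{-\varepsilon n}\longrightarrow0.\end{aligned}$$

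So $c\le2\varepsilon$ for every $\varepsilon>0$. Thus $c=0$, and by (4), $L_n=1$ almost surely for all $n$.

Now (5) reads $\mathbb P(F\mid\eta)=\mathbb P(F\mid\beta)$. This holds for all cylinders, hence for all events $F$ by the $\pi$–$\lambda$ theorem. For $F\in\sigma(\eta)$ it gives $\mathbf 1_F=\mathbb P(F\mid\beta)$, so $F\in\sigma(\beta)$. ∎

## 6. Proof of Theorem 1

Lemmas 2 and 3 give the convergence statements and define $r$ and $\xi$. Let $\beta=\xi$ if $\chi\ge0$, and $\beta=(\xi,r)$ if $\chi<0$. In both cases $\beta$ is a boundary variable that determines $\xi$ and $r$. For $\varepsilon>0$, define the $\sigma(\beta)$-measurable sets

$$S_n=\bigl\{g\in G:\ d(o,go)\le e^{\varepsilon n},\quad d(go,[o,\xi))\le\varepsilon n,\quad |g^{-1}\cdot r|\le e^{\varepsilon n}\bigr\}.$$

*The walk lies in $S_n$ with probability tending to one.* By (M) and the law of large numbers, $\log(1+d(o,X_ko))=o(k)$ almost surely. Hence

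$$d(o,Z_no)\le\sum_{k=1}^nd(o,X_ko)\le e^{o(n)},$$

which handles the first condition. Lemma 3 handles the second, and Lemma 2 the third.

*The set $S_n$ is small.* An element $g\in S_n$ is specified by three choices.

1. Choose the vertex of $[o,\xi)$ nearest to $go$. It lies within distance $e^{\varepsilon n}$ of $o$, so there are at most $e^{\varepsilon n}+1$ possibilities.
2. Choose the vertex $go$, within distance $\varepsilon n$ of that vertex. There are at most $(D+1)^{\varepsilon n}$ possibilities.
3. Choose $g$ in the coset $go=h\langle b\rangle$. For $g=hb^j$ we have $g^{-1}\cdot r=h^{-1}\cdot r-j$, so there are at most $2e^{\varepsilon n}+1$ possible integers $j$.

Thus $|S_n|\le6\,e^{(2+\log(D+1))\varepsilon n}$. Since $\varepsilon$ is arbitrary, Lemma 4 gives $\sigma(\beta)=\sigma(\eta)$. ∎

**Remark.** Condition (M) does allow infinite entropy. The kernel of the affine action acts freely on $T$, so it is a free group. It is non-abelian, because $G$ is non-amenable and its affine image is solvable. Take a free subgroup of rank two in this kernel, and spread mass proportional to $m^{-2}$ uniformly over its sphere of radius $m$, for each $m\ge1$. The average of this probability measure and the uniform measure on $\{a^{\pm1},b^{\pm1}\}$ satisfies (M) and has infinite entropy.
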